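# A short proof of the Flores–Sánchez criterion for geodesic connectedness of GRW spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores and Sánchez characterized geodesic connectedness of generalized Robertson–Walker spacetimes by a disjunction of two conditions, (C) and (R). The second is a covering condition on infinitely many intervals at every base point. We show that the disjunction amounts to one inequality at each end of the time interval, and we give a short, self-contained proof of the full theorem.

## 1. The theorem

A generalized Robertson–Walker (GRW) spacetime is a product $M=I\times F$ with metric $-d\tau^2+f(\tau)^2g$. Here $I$ is an open interval, $f>0$ is smooth, and $(F,g)$ is a connected Riemannian manifold of diameter $\Delta\in(0,\infty]$. The fiber $F$ is *weakly convex* if any two points are joined by a minimizing geodesic. It is *strongly convex* if, in addition, no other geodesic joins them.

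### Previous results

Sánchez treated causal geodesics in [7]. In [8] he proved geodesic connectedness when $F$ is weakly convex and $\int d\tau/f$ diverges at both ends. The sharp result is due to Flores and Sánchez [3, Theorems 1 and 2]:

> If $F$ is weakly convex and Condition (C) or Condition (R) holds, then $M$ is geodesically connected. If $F$ is strongly convex, the converse holds.

The two conditions are recalled in Section 6. The proof in [3] follows the endpoint of a geodesic as its initial velocity varies. This shooting map is only partially defined, because geodesics can escape from $I$. Sufficiency is proved successively under four conditions (A), (B), (C), (R), through six lemmas and two propositions. Necessity is proved in four separate cases.

I know of no other proof. The degree method of [4] and the later criteria of [1, 2] give sufficient conditions under other hypotheses.

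### Statement

Throughout, we use the coordinate $y$ on $I$ and the function $V$ given by
$$dy=f^{-2}\,d\tau,\qquad V=f^{-2}.$$
Write $I=(a,b)$ in this coordinate, and regard $[a,b]$ as a compact interval of the extended line. Let $V(a),V(b)\in[0,\infty]$ be the lower limits of $V$ at the ends, so that $V$ is lower semicontinuous on $[a,b]$.

With the convention $x^{-1/2}=\infty$ for $x\le0$, define for $u,w\in[a,b]$
$$t_D(u,w)=\Big|\int_u^w (V(y)-D)^{-1/2}\,dy\Big|,\qquad \theta(u,w)=t_{V(u)}(u,w).$$
We will see that $\theta(u,w)$ is the time a particle needs to fall from rest at $u$ to $w$. Put
$$\delta_b=\lim_{c\uparrow b}\ \limsup_{u\uparrow b}\theta(u,c),\qquad \rho_b=\inf_{a\le v<b}\theta(v,b).$$
The limit in $c$ exists by monotonicity. Define $\delta_a,\rho_a$ symmetrically. Our criterion is
$$\delta_a\ge\min\{\Delta/2,\ \rho_a\}\quad\text{and}\quad \delta_b\ge\min\{\Delta/2,\ \rho_b\}.\tag{$*$}$$

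**Theorem.** *Let $F$ be weakly convex.*

1. *Points $(\tau_0,x_0)$ and $(\tau_1,x_1)$ with $\tau_0<\tau_1$ are causally related if and only if $\operatorname{dist}(x_0,x_1)\le\int_{\tau_0}^{\tau_1}d\tau/f$. They are chronologically related if and only if the inequality is strict. They are then joined by a causal, respectively timelike, geodesic. If $F$ is strongly convex, no other geodesic joins them.*
2. *If $(*)$ holds, then $M$ is geodesically connected.*
3. *If $F$ is strongly convex and $M$ is geodesically connected, then $(*)$ holds.*
4. *$(*)$ holds if and only if Condition (C) or Condition (R) holds.*

This contains Theorems 1 and 2 of [3], including all cases of equality, with no extra hypothesis on $f$ or $F$.

### What is new

The criterion $(*)$, part 4, and the proofs of parts 2 and 3 are new. There are three simplifications.

- We fix both endpoints and vary a turning point. The solutions considered cannot escape, and sufficiency becomes a single intermediate value argument.
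- Necessity follows in all cases at once from lower semicontinuity of $\theta$.
- An averaging argument evaluates the lower limits that define (R). This removes the need for (R) as a separate condition.

Sections 2–5 prove the characterization. Section 6 only translates it into the notation of [3]. No result of [3] is used.

The integrals $t_D$ and the idea of using geodesics that bounce near the ends are taken from [3], and the proof of part 1 is essentially that of [3, 7]. Studying a boundary value problem through the duration of solutions is the classical time-map method [6, 9].

## 2. Newton's equation and causal geodesics

We use the geodesic equations of a warped product [5, Proposition 7.38]. A geodesic $\gamma(s)=(\tau(s),x(s))$ with $x$ constant is a vertical line. Otherwise, after rescaling $s$, the equations say that $x$ is a reparametrized geodesic of $F$ and
$$|\dot x|_g=f^{-2},\qquad \ddot\tau=\tfrac12\,\frac{d}{d\tau}f^{-2}.$$
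Let $r$ be arclength along $x$, so that $dr=f^{-2}ds$ and $dy/dr=\dot\tau$. The second equation becomes
$$y''(r)=\tfrac12V'(y(r)),\tag{N}$$
where $V'=dV/dy$. It has the first integral $D=V(y)-y'^2=\langle\dot\gamma,\dot\gamma\rangle$, which we call the *level*. The computation is reversible.

Call $L>0$ a *duration* for $(p,q)\in I^2$ if (N) has a solution $y:[0,L]\to I$ with $y(0)=p$ and $y(L)=q$. We have shown:

> A geodesic of $F$ of length $L>0$ from $x_0$ to $x_1$ lifts to a geodesic of $M$ from $(p,x_0)$ to $(q,x_1)$ if and only if $L$ is a duration for $(p,q)$. Every nonvertical geodesic is such a lift.

A nonconstant solution is piecewise monotone, and a monotone piece of level $D$ from $u$ to $w$ lasts $t_D(u,w)$. Conversely, such a piece exists if $V>D$ strictly between $u,w\in I$ and $t_D(u,w)<\infty$. To obtain it, start at an intermediate point and follow the solution in both time directions.

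Time reversal exchanges $p$ and $q$, and the reflection $y\mapsto-y$ exchanges the two ends. We use these symmetries freely.

**Proof of part 1.** Let $p<q$ correspond to $\tau_0<\tau_1$, and put $L=\operatorname{dist}(x_0,x_1)$. Note that $\int_{\tau_0}^{\tau_1}d\tau/f=t_0(p,q)$. A future causal curve satisfies $|\dot x|_g\le\dot\tau/f$, strictly if it is timelike. So the stated inequalities are necessary.

Suppose $L\le t_0(p,q)$. If $L=0$, take the vertical line. Otherwise, note that $D\mapsto t_D(p,q)$ is an increasing bijection from $(-\infty,0]$ onto $(0,t_0(p,q)]$. Solutions of level $D\le0$ are monotone, since $V>0$. Hence a minimizing geodesic has exactly one causal lift, and this lift is timelike when $L<t_0(p,q)$.

There is no other lift, because a solution of level $D>0$ needs time at least $t_D(p,q)>t_0(p,q)\ge L$. This gives uniqueness when $F$ is strongly convex. ∎

## 3. The fall time

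Put $m=\inf V$ and $T=t_m(a,b)$. Given a base point $c\in I$ and $D<V(c)$, let $(a_D,b_D)$ be the component of $\{y\in I:V(y)>D\}$ containing $c$. If $V>m$ on $I$, these intervals exhaust $I$ as $D\downarrow m$, so the base point is irrelevant in that limit.

**Lemma 1.**

**(a)** *If $u\ne w$ and $\theta(u,w)<\infty$, then $V>V(u)$ strictly between $u$ and $w$, and hence $V(w)\ge V(u)$. If also $u\in I$, then $V'(u)\neq0$.*

**(b)** *$\theta$ is lower semicontinuous on $[a,b]^2$.*

**(c)** *Let $w\le u$ be points of $I$ with $V'(u)<0$ and $V>V(u)$ on $[w,u)$. Then the restriction of $\theta(\cdot,w)$ to $[w,b)$ is finite and continuous at $u$.*

**(d)** *If $V'<0$ near $b$ and $V>V(b)$ on $[c,b)$, where $c\in I$, then*
$$\limsup_{u\uparrow b}\theta(u,c)=\theta(b,c)+\delta_b.$$

**(e)** *If $T<\infty$, there is a sequence $D_k\downarrow m$ along which $t_D(a_D,w)\to t_m(a,w)$ and $t_D(w,b_D)\to t_m(w,b)$ for every $w\in I$.*

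*Proof.* (a) Finiteness of $t_D(u,w)$ forces $V\ge D$ between $u$ and $w$, so an interior zero of $V-D$ is a double zero. Near a double zero $z$, interior or not, the integrand is at least a positive multiple of $1/|y-z|$, which is not integrable.

(b) The integrand $(V(y)-V(u))^{-1/2}$ is lower semicontinuous in $u$. Apply Fatou's lemma.

(c) The quotient $G(u,y)=(V(y)-V(u))/(u-y)$, with $G(u,u)=-V'(u)$, is continuous on $I^2$. It is positive on the compact set $\{u\}\times[w,u]$. Apply dominated convergence to
$$\theta(u,w)=\sqrt{u-w}\int_0^1\big[\lambda\,G\big(u,\,u-\lambda(u-w)\big)\big]^{-1/2}\,d\lambda .$$

(d) For $c<c'<u$ we have $\theta(u,c)=t_{V(u)}(c,c')+\theta(u,c')$. As $u\uparrow b$, the first term tends to $t_{V(b)}(c,c')$. Take the upper limit in $u$, and then let $c'\uparrow b$.

(e) As in (a), $W=V-m$ is positive on $I$. Let $H(D)=\int_{\{V>D\}}(V-D)^{-1/2}dy$. By Tonelli's theorem,
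$$\frac1\varepsilon\int_m^{m+\varepsilon}H(D)\,dD=\int_I\frac2\varepsilon\Big(\sqrt W-\sqrt{(W-\varepsilon)_+}\Big)\,dy .$$
The integrand on the right is at most $2W^{-1/2}$ and tends to $W^{-1/2}$ as $\varepsilon\downarrow0$. So these averages tend to $T$, and we can choose $D_k\downarrow m$ with $\limsup H(D_k)\le T$.

Now $t_D(a_D,w)+t_D(w,b_D)\le H(D)$ for $D$ near $m$. By Fatou's lemma, the two summands have lower limits at least $t_m(a,w)$ and $t_m(w,b)$. These numbers add up to $T$, so both summands converge as claimed. ∎

We say that $V$ is *residual* if $V(a)=V(b)=m$ and $V>m$ on $I$. In that case (a) gives $\theta(v,a)=\theta(v,b)=\infty$ for all $v\in I$. Therefore
$$\rho_a=\rho_b=T\qquad\text{if $V$ is residual.}\tag{1}$$

## 4. Sufficiency

Part 2 follows by applying the next proposition to the length of a minimizing geodesic of $F$. Points with the same projection to $F$ are joined by a vertical line.

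**Proposition 2.** *If $(*)$ holds, then every finite $L\in(0,\Delta]$ is a duration for every pair $(p,q)$.*

*Proof.* Suppose that $L$ is not a duration for $(p,q)$, where $p\le q$. For $u\in I\setminus[p,q]$ put
$$\ell(u)=\theta(u,p)+\theta(u,q).$$
When finite, $\ell(u)$ is the duration of a solution that starts at $p$, turns at $u$, and ends at $q$. So $\ell$ never equals $L$. Call $u$ *short* if $\ell(u)<L$ and $V(u)<\min\{V(p),V(q)\}$.

**Claim.** *If $u_0>q$ is short, then $V'<0$ and $\ell<L$ on $[u_0,b)$, $V>V(b)$ on $[p,b)$, and $2\delta_b<L$. The mirror statement holds if $u_0<p$ is short.*

By Lemma 1(a), $V'(u_0)<0$ and $V>V(u_0)$ on $[p,u_0)$. Let $[u_0,z)$ be the maximal interval on which $V'<0$. There $\ell$ is finite and continuous by (c), so it stays below $L$. By (b), $\theta(z,q)<\infty$. By (a), $z$ is therefore not a critical point of $V$ in $I$, so $z=b$. It follows that $V>V(b)$ on $[p,b)$.

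Finally, $\ell(u)\ge2\theta(u,q)$, so (d) gives $L\ge2\theta(b,q)+2\delta_b$. Since $\theta(b,q)>0$, the Claim is proved.

**Step 1: turn on one side.** Let $\mu=\min_{[p,q]}V$. Up to symmetry, we have
$$t_\mu(p,q)<L,\qquad V(q)=\mu,\qquad V'(q)<0.\tag{2}$$
If $p=q$, this only requires $V'(q)\ne0$, which holds because a constant solution has every duration.

If $p<q$, the durations $t_D(p,q)$ for $D<\mu$ fill the interval $(0,t_\mu(p,q))$. So $t_\mu(p,q)\le L$. Being finite, $t_\mu(p,q)$ is itself a duration, and the inequality is strict. As in (a), $V-\mu$ has no double zero in $[p,q]$. Hence the minimum is attained at an endpoint where $V'\neq0$, and we may take that endpoint to be $q$. This proves (2).

For $u$ slightly larger than $q$, we have $V(u)<\mu$. By (2) and (c), also
$$\ell(u)\le t_\mu(p,q)+2\theta(u,q)<L.$$
So all such $u$ are short, and the Claim applies to them. In particular $2\delta_b<L\le\Delta$, and $(*)$ gives
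$$\rho_b\le\delta_b<L/2.\tag{3}$$

**Step 2: turn on the other side.** By (3), choose $v\in[a,b)$ with $2\theta(v,b)<L$. Then $V(v)\le V(b)$ by (a). Since $V>V(b)$ on $[p,b)$, we have $v<p$.

If $v>a$, then $v$ is short. If $v=a$, then $V(a)=m$ and $2T<L$, so by (e) the point $a_{D_k}\in I$ is short for large $k$. In either case there is a short point $u_0<p$.

The Claim now gives $2\delta_a<L$, $V'>0$ on $(a,u_0]$, and $V>V(a)$ on $(a,q]$. Hence $V(a)\le V(v)\le V(b)$, and so $V>V(a)$ on all of $I$.

Since $2\delta_a<\Delta$, condition $(*)$ gives $\rho_a<\infty$. By (a), some $w\in(a,b]$ has $V(w)\le V(a)$. This forces $w=b$ and $V(a)=V(b)$. So $V$ is residual, and (1) and (3) give
$$T\le\delta_b<\infty.\tag{4}$$

**Step 3: oscillate.** Let $m<D<V(u_0)$, and take $q$ as base point. We know that $V'>0$ on $(a,u_0]$ and $V'<0$ on $[q,b)$. So $a_D\in(a,u_0)$ and $b_D\in(q,b)$ depend continuously on $D$.

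The solution of level $D$ that leaves $p$ upwards oscillates between $a_D$ and $b_D$. It visits $q$ at times $s_0(D)<s_1(D)<\cdots$. Here $s_0=t_D(p,q)$, and the successive gaps are alternately $2\theta(b_D,q)$ and $2\theta(a_D,q)$.

Each $s_n$ is continuous by (c) and never equals $L$. Also $s_1=\ell(b_D)<L$. So there is a single $n\ge1$ such that
$$s_n(D)<L<s_{n+1}(D)\qquad\text{for all }D\in(m,V(u_0)).$$

Let $\sigma_j$ be the sum defining $s_j$, with $(D,a_D,b_D)$ replaced by $(m,a,b)$. Then $\sigma_{n+1}-\sigma_n$ equals $2\theta(a,q)$ or $2\theta(b,q)$, and is therefore less than $2T$.

Let $D\downarrow m$. Along the sequence in (e) we get $L\le\sigma_{n+1}$. On the other hand, $s_n$ contains a summand $2\theta(b_D,q)$. Applying (d) to this summand and Fatou's lemma to the others gives $L\ge\sigma_n+2\delta_b$. Thus
$$2\delta_b\le\sigma_{n+1}-\sigma_n<2T,$$
contradicting (4). ∎

## 5. Necessity

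Suppose $(*)$ fails, say at $b$. Choose $L$ with
$$2\delta_b<L<\min\{\Delta,2\rho_b\}.$$
By the definition of $\delta_b$, there is $c\in I$ with $2\theta(u,c)<L$ for all $u\in(c,b)$. By Lemma 1(a), $V'<0$ on $(c,b)$.

Choose $x_0,x_1\in F$ at distance $L$, and points $p_k\uparrow b$ in $(c,b)$. Suppose that $F$ is strongly convex and that a geodesic joins $(p_k,x_0)$ to $(p_k,x_1)$ for every $k$. Then (N) has solutions $y_k$ with $y_k(0)=y_k(L)=p_k$.

If $y_k$ stayed in $(c,b)$, it would be strictly concave. It would rise to a maximum $u$ and fall back, giving $L=2\theta(u,p_k)<L$. So its minimum $v_k$ is at most $c$. The solution is at rest at this minimum, and hence $L\ge2\theta(v_k,p_k)$.

Pass to a subsequence with $v_k\to v\in[a,c]$. By Lemma 1(b),
$$L\ge2\theta(v,b)\ge2\rho_b,$$
a contradiction. This proves part 3. ∎

## 6. Translation into Conditions (C) and (R)

### The conditions

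The integrand $f^{-2}(f^{-2}-D)^{-1/2}d\tau$ of [3] is our $(V-D)^{-1/2}dy$. The quantities $m_a,m_b,a_\star,b_\star$ there are our $V(a),V(b),a_D,b_D$. We state each condition at $b$. It is also required, in mirror form, at $a$.

Suppose that $V>V(b)$ on $[c,b)$ and $\theta(b,c)<\infty$ for some $c\in I$. In the language of [3], Condition (A) fails at $b$. With base point $c$, put
$$d_b=\limsup_{D\to V(b)}t_D(c,b_D)-\theta(b,c),\qquad i_b=\inf_{m<D\le V(b)}t_D(a_D,b),$$
where $\inf\emptyset=\infty$. If there is no such $c$, put $d_b=i_b=\infty$.

**Condition (C):** $2d_b\ge\Delta$ or $d_b\ge i_b$.

Now let $V$ be residual, let $p<c$ be points of $I$, and let $D>m$ be close to $m$. Put $R_0=t_D(p,c)$. Obtain $R_1,R_2,\dots$ by adding alternately $2t_D(a_D,p)$ and $2t_D(p,b_D)$. These are the reflected integrals of [3, Definition 4]. Set
$$r_i^n(p)=\lim_{c\uparrow b}\liminf_{D\downarrow m}R_n,\qquad r_s^n(p)=\lim_{c\uparrow b}\limsup_{D\downarrow m}\big(R_n+2t_D(c,b_D)\big).$$

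**Condition (R):** $V$ is residual, and for every $p\in I$, as sets of real numbers,
$$[r_i^0(p),\Delta]\subseteq\bigcup_{n\ge0}[r_i^n(p),r_s^n(p)].$$

### Proof of part 4

**First, $d_b=\delta_b$.** If either number is finite, then $V'<0$ near $b$. For $\delta_b$ this follows from Lemma 1(a), as in Section 5. For $d_b$ it was observed in [3, Lemma 3], and is seen as follows. There is $E>V(b)$ such that, for all $D\in(V(b),E]$, we have $t_D(c,b_D)<\infty$ and hence $V'(b_D)<0$. A first zero $z>b_E$ of $V'$ would equal $b_D$ for $D=V(z)$, which is impossible.

So we may assume that $V'<0$ near $b$. If $\theta(b,c)=\infty$ for all $c$, then $d_b=\infty$ by definition and $\delta_b=\infty$ by (b). Otherwise substitute $u=b_D$ in (d). This gives $d_b=\delta_b$, since the levels $D\le V(b)$ contribute at most $\theta(b,c)$ to the upper limit.

**If $V$ is not residual, then $(*)$ is equivalent to (C).** It suffices to show that $i_b=\rho_b$ when $d_b<\infty$.

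By (a), a point $v\in I$ with $\theta(v,b)<\infty$ satisfies $m<V(v)\le V(b)$ and $v=a_{V(v)}$. Conversely, if $m<D\le V(b)$, then $a_D\in I$ and $V(a_D)=D$. Thus
$$i_b=\inf_{v\in I}\theta(v,b).$$
Allowing $v=a$ does not lower the infimum. Indeed, if $\theta(a,b)<\infty$, then $V>V(a)=m$ on $I$. Since $V$ is not residual, $m<V(b)$, and (e) gives $i_b\le T=\theta(a,b)$.

**If $V$ is residual, then $(*)$ is equivalent to (R).** Here $i_a=i_b=\infty$, so (C) implies $(*)$. This equivalence therefore completes the proof.

By (1), we must show that (R) holds at $b$ exactly when $\delta_b\ge\min\{\Delta/2,T\}$. The definitions and the identity $d_b=\delta_b$ give
$$r_i^0=\theta(b,p),\qquad r_s^0=\theta(b,p)+2\delta_b,\qquad r_s^n\ge r_i^n+2\delta_b .$$

- If $\delta_b\ge\Delta/2$, the interval with $n=0$ already covers $[r_i^0,\Delta]$.
- If $T\le\delta_b<\Delta/2$, then (e) and Fatou's lemma show that $r_i^{n+1}-r_i^n$ is alternately $2\theta(a,p)$ and $2\theta(b,p)$. Both are less than $2T\le2\delta_b$. So consecutive intervals overlap, and they cover $[r_i^0,\infty)$.
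- If $\delta_b<\min\{\Delta/2,T\}$, let $p\uparrow b$. Then $r_s^0\to2\delta_b$. By Fatou's lemma, every $r_i^n$ with $n\ge1$ is at least $2\theta(a,p)$, which tends to $2T$. So for $p$ near $b$, the numbers just above $r_s^0$ lie in $[r_i^0,\Delta]$ and are not covered.

This proves part 4, and with it the Theorem. ∎
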